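\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\def\eps{\varepsilon}
\DeclareMathOperator{\He}{He}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\begin{document}
\title{The value of the minimum degree threshold for perfect matchings in uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For large $n$, the minimum $\ell$-degree threshold for a perfect matching in a $k$-uniform hypergraph on $n$ vertices is attained by a parity construction whenever $(1-1/k)^{k-\ell}>1/2$. Treglown and Zhao, who proved this for $\ell\ge k/2$, left open which parity construction is best, and hence the value of the threshold. We solve this problem for all $k$ and $\ell$ and all large $n$. When $\ell\ge k/2$, the threshold is eventually a quasi-polynomial in $n$ if and only if $k-\ell$ is odd and $(k,\ell)$ is none of $(6,3)$, $(10,5)$, $(14,7)$. For large $k$ and odd $k-\ell$, quasi-polynomial behaviour breaks down at $\ell/k=8/(8+\pi^2)+o(1)$.
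\end{abstract}

\maketitle

\section{Introduction}\label{intro}

How large must the degrees of a hypergraph be before its vertex set can be partitioned into edges? Such a partition is called a \emph{perfect matching}. Let $H$ be a $k$-uniform hypergraph and let $1\le \ell\le k-1$. The \emph{degree} of an $\ell$-set of vertices is the number of edges that contain it, and $\delta_\ell(H)$ denotes the least such degree. When $k$ divides $n$, let $m_\ell(k,n)$ be the least integer $m$ such that every $k$-uniform hypergraph on $n$ vertices with $\delta_\ell(H)\ge m$ has a perfect matching.

R\"odl, Ruci\'nski and Szemer\'edi~\cite{rrs} found a formula for $m_{k-1}(k,n)$ when $n$ is large. Pikhurko~\cite{pik} proved that $m_\ell(k,n)=(1/2+o(1))\binom{n-\ell}{k-\ell}$ for $\ell\ge k/2$. The asymptotic formula
\[
m_\ell(k,n)=\Big(\max\big\{1/2,\;1-(1-1/k)^{k-\ell}\big\}+o(1)\Big)\binom{n-\ell}{k-\ell},
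\]
conjectured in~\cite{hps}, is now known for all $\ell$. It follows from a reduction of Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov~\cite{afh} and the recent solution of Feige's conjecture~\cite{fu,nw}; see~\cite{ms}. The second term in the maximum comes from the hypergraph of all $k$-sets that meet a fixed set of $n/k-1$ vertices, whose minimum degree is easy to write down. This paper concerns the first term.

Let $A$ be a non-empty proper subset of an $n$-set and let $\eps\in\{0,1\}$. Denote by $H_\eps(A)$ the hypergraph of all $k$-sets $e$ with $|e\cap A|\equiv\eps\pmod 2$. We call it a \emph{parity barrier} if
\begin{equation}\label{barrier}
|A|\not\equiv \eps n/k \pmod 2 .
\end{equation}
A parity barrier has no perfect matching, since summing $|e\cap A|$ over one would contradict~\eqref{barrier}. Let $\delta(n,k,\ell)$ be the largest value of $\delta_\ell(H)$ over all parity barriers $H$ on $n$ vertices.

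\begin{thm}[\cite{tz1,tz2,tz3}, with \cite{afh,fu}]\label{known}
Let $k\ge3$ and $1\le\ell\le k-1$ satisfy $(1-1/k)^{k-\ell}>1/2$. Then $m_\ell(k,n)=\delta(n,k,\ell)+1$ for all sufficiently large multiples $n$ of $k$.
\end{thm}

Treglown and Zhao~\cite{tz1,tz2} proved this for $\ell\ge k/2$. In~\cite{tz3} they extended it to every pair $(k,\ell)$ for which the relative threshold for a perfect fractional matching is below $1/2$. By~\cite{afh,fu}, that threshold is $1-(1-1/k)^{k-\ell}$.

Theorem~\ref{known} does not give the value of $m_\ell(k,n)$, because it does not say how large $A$ should be. This was left open in~\cite{tz1,tz2}. The closest earlier results are the formula for $\ell=k-1$ and a sharp upper bound on $\delta(n,4,2)$ from~\cite{tz1}. The relevance of Krawtchouk polynomials to parity constructions was noted by Keevash and Sudakov~\cite{ks} and is also discussed in~\cite{tz1}.

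We determine $\delta(n,k,\ell)$ for all $k,\ell$ and all large $n$. The statement needs some notation, which is used throughout the paper. Put
\[
r:=k-\ell,\qquad N:=n-\ell,\qquad q:=\lfloor \ell/2\rfloor,
\]
and consider the Krawtchouk polynomial
\[
K(x):=\sum_{j=0}^r(-1)^j\binom xj\binom{N-x}{r-j}.
\]
It has $r$ real zeros $\rho_1<\dots<\rho_r$. For $1\le i\le r$, call an integer $b$ \emph{$i$-admissible} if one of the following holds:
\begin{itemize}
\item $n/k$ is odd and $b\equiv i-1\pmod 2$;
\item $n/k$ is even, $\ell$ is odd and $b$ is odd;
\item $n/k$ and $\ell$ are both even.
\end{itemize}
Set $K_i:=(-1)^{i-1}K$ and $c_i:=\rho_i-q+1/2$, and define
\begin{align*}
M_i(b)&:=\max\{K_i(b),\,-K_i(b+2q-1)\},\\
D_i&:=\min\{M_i(b): b \text{ is $i$-admissible and } |b-c_i|<2\}.
\end{align*}
Let $\tau_i\in[0,1]$ be the distance from $c_i$ to the nearest $i$-admissible integer. Finally, let $\xi_1<\dots<\xi_r$ be the zeros of the Hermite polynomial $\He_r$ (see Section~\ref{defs}), and put $s_i:=|\He_r'(\xi_i)|$.

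\begin{thm}\label{main}
Let $k\ge3$ and $1\le\ell\le k-1$. For all sufficiently large multiples $n$ of $k$,
\begin{equation}\label{exact}
\delta(n,k,\ell)=\frac12\binom Nr-\frac12\min_{1\le i\le r}D_i .
\end{equation}
If $D_i$ attains the minimum, then some optimal parity barrier has $|A|=n/2+\xi_i\sqrt n/2+O(1)$. Moreover, for every $i$,
\begin{equation}\label{asym}
D_i=\Big(s_i\big(q-\tfrac12+\tau_i\big)+o(1)\Big)\frac{2N^{(r-1)/2}}{r!}.
\end{equation}
\end{thm}

For $\ell\ge k/2$ the minimum in~\eqref{exact} is attained at a middle index, with three exceptions. This gives the following formulas.

\begin{thm}\label{closed}
Let $k\ge 3$ and $k/2\le\ell\le k-1$, and let $n$ be a sufficiently large multiple of $k$.
\begin{itemize}
\item[(i)] If $r$ is even, then $m_\ell(k,n)=\frac12\binom Nr-\frac12D_{r/2}+1$.
\item[(ii)] If $r=2h+1$ and $(k,\ell)\notin\{(6,3),(10,5),(14,7)\}$, then
\[
m_\ell(k,n)=\frac12\binom Nr-\frac12\sum_{j=0}^{h}(-1)^j\binom{d}{2j+1}\binom{(N-d)/2}{h-j}+1,
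\]
where
\begin{equation}\label{dvalue}
d=\begin{cases}
\ell-2&\text{if $\ell\equiv3\pmod4$ and $n/k$ is odd,}\\
\ell-1&\text{if $n\equiv r+2\pmod 4$,}\\
\ell+1&\text{if $n\equiv r\pmod 4$,}\\
\ell&\text{otherwise.}
\end{cases}
\end{equation}
\end{itemize}
\end{thm}

For $r=1$, part (ii) is the formula of~\cite{rrs}. The three exceptions are genuine. Suppose, for instance, that $(k,\ell)=(6,3)$ and $12$ divides $n$. Then $\tau_2=1$, and Theorem~\ref{main} gives
\[
m_3(6,n)=\frac12\binom{n-3}{3}-\Big(\min\big\{\tfrac34,\ \tfrac12+\tau_1\big\}+o(1)\Big)n .
\]
Here $\tau_1$ drifts back and forth across $[0,1]$ as $n$ grows. So the best size for $A$ switches infinitely often between $n/2+O(1)$ and $n/2\pm\sqrt{3n}/2+O(1)$.

We also decide, for all $\ell\ge2$, whether a formula like the one in (ii) exists. A function of $n\in k\mathbb N$ is \emph{eventually quasi-polynomial} if, for some modulus, it agrees with a polynomial on each residue class once $n$ is large. For $r\ge3$, let $\xi<\xi'$ be the two smallest non-negative zeros of $\He_r$, and put
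\[
R_r:=|\He_r'(\xi')|\,/\,|\He_r'(\xi)| .
\]

\begin{thm}\label{quasi}
Let $2\le\ell\le k-1$. Then $\delta(n,k,\ell)$ is eventually quasi-polynomial in $n$ if and only if $r=1$, or $r\ge3$ is odd and
\begin{equation}\label{crit}
R_r>\frac{2q+1}{2q-1}.
\end{equation}
Suppose that $r\ge 3$ is odd.
\begin{itemize}
\item[(i)] If $\ell\ge k/2$, then \eqref{crit} fails exactly for $(k,\ell)\in\{(6,3),(10,5),(14,7)\}$.
\item[(ii)] Let $\gamma:=8/(8+\pi^2)=0.447\ldots$, let $\eta>0$, and let $k$ be sufficiently large. Then \eqref{crit} holds if $\ell\ge(\gamma+\eta)k$ and fails if $\ell\le(\gamma-\eta)k$.
\end{itemize}
\end{thm}

Theorem~\ref{known} applies for $\ell/k$ down to $1-\log 2+o(1)\approx0.307$. Hence the transition at $\gamma$ occurs for the threshold $m_\ell(k,n)$ itself.

Our contribution is limited to evaluating the threshold. The existence of a perfect matching above $\delta(n,k,\ell)$ is the content of Theorem~\ref{known}, which we use without proof. We obtain nothing for small $n$.

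\section{Notation and preliminaries}\label{prelim}

\subsection{Definitions and notation}\label{defs}
Unless stated otherwise, $k$ and $\ell$ are fixed, $n$ tends to infinity through the multiples of $k$, and implicit constants depend only on $k$. Logarithms are natural. We write
\[
\lambda:=2N^{(r-1)/2}/r!.
\]

The Hermite polynomials are given by $\He_0=1$, $\He_1(y)=y$ and $\He_{j+1}(y)=y\He_j(y)-j\He_{j-1}(y)$. We use the following standard facts~\cite{sz}. The polynomial $\He_r$ satisfies
\begin{equation}\label{ode}
\He_r''-y\He_r'+r\He_r=0.
\end{equation}
Its zeros are real, simple, symmetric about $0$ and at most $2\sqrt r$ in absolute value. If $j<r$, then $\He_r$ has a zero strictly between any two zeros of $\He_j$.

\subsection{Degrees in a parity barrier}
Define the \emph{deficit} of a $k$-uniform hypergraph $H$ on $n$ vertices to be $\binom Nr-2\delta_\ell(H)$. Our task is to minimise the deficit over all parity barriers.

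\begin{prop}\label{degree}
Let $|A|=a$, and let $W$ be the set of integers in $[a-\ell,a]\cap[0,N]$. The deficit of $H_\eps(A)$ is $\max_{x\in W}v(x)$, where
\[
v(x):=(-1)^{\eps+a+x+1}K(x).
\]
\end{prop}

\begin{proof}
Let $S$ be an $\ell$-set and let $x:=|A\setminus S|$. The possible values of $x$ are the elements of $W$. The sum of $(-1)^{|T\cap A|}$ over the $r$-sets $T$ disjoint from $S$ is $K(x)$. The set $S\cup T$ is an edge exactly when $|T\cap A|\equiv\eps+a+x\pmod2$. So $S$ has degree $\frac12\big(\binom Nr-v(x)\big)$.
\end{proof}

Since $0<a<n$ and $\ell\ge1$, the set $W$ always contains two consecutive integers.

\subsection{Useful results}
The convergence of rescaled Krawtchouk polynomials to Hermite polynomials is classical~\cite{sz}. We prove the form that we need.

\begin{lemma}\label{kraw}
The following hold as $n\to\infty$.
\begin{itemize}
\item[(a)] $\rho_i=N/2+\xi_i\sqrt N/2+o(1)$.
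\item[(b)] For each fixed $C$, we have $K_i'(x)=-(s_i+o(1))\lambda$ uniformly for $|x-\rho_i|\le C$. In particular, $K_i$ is decreasing on this interval.
\item[(c)] There is a constant $c>0$ such that $|K(x)|\ge c\lambda\min_i|x-\rho_i|$ for all real $x$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\kappa_j$ be the coefficient of $z^j$ in $G(z):=(1-z)^x(1+z)^{N-x}$, so that $\kappa_r=K(x)$. From $(1-z^2)G'=(N-2x-Nz)G$ we get
\[
(j+1)\kappa_{j+1}=(N-2x)\kappa_j-(N-j+1)\kappa_{j-1}.
\]
Substitute $x=N/2+y\sqrt N/2$ and put $P_j(y):=(-1)^jj!N^{-j/2}\kappa_j$. Then $P_0=1$, $P_1=y$ and
\[
P_{j+1}=yP_j-j\Big(1-\frac{j-1}N\Big)P_{j-1}.
\]
Thus $P_r$ is monic, and its coefficients differ from those of $\He_r$ by $O(1/N)$. As the zeros of $\He_r$ are simple, the zeros of $P_r$ are $\xi_i+O(1/N)$. This proves (a).

We have $K'(x)=(-1)^r\lambda P_r'(y)$ and $\He_r'(\xi_i)=(-1)^{r-i}s_i$. Since $|x-\rho_i|\le C$ implies $y=\xi_i+o(1)$, this proves (b).

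Finally, $|K(x)|=\frac{2^r}{r!}\prod_i|x-\rho_i|$. By (a), every factor except possibly the smallest is $\Omega(\sqrt N)$. This proves (c).
\end{proof}

\begin{prop}\label{sym}
If $i'=r+1-i$, then $D_{i'}=D_i$ and $\tau_{i'}=\tau_i$.
\end{prop}

\begin{proof}
The identity $K(N-x)=(-1)^rK(x)$ gives $\rho_{i'}=N-\rho_i$ and $K_{i'}(N-x)=-K_i(x)$. For an integer $b$, put $b':=N-b-2q+1$. Then $M_{i'}(b')=M_i(b)$ and $b'-c_{i'}=c_i-b$. It remains to see that $b'$ is $i'$-admissible exactly when $b$ is $i$-admissible. If $n/k$ is odd, then $N\equiv r\pmod 2$, so $b'-i'\equiv b-i\pmod2$. If $n/k$ is even and $\ell$ is odd, then $N$ is odd, so $b'\equiv b\pmod 2$. In the remaining case every integer is admissible.
\end{proof}

\section{Proofs of Theorems~\ref{closed} and~\ref{quasi}}\label{deduce}

We first derive these two theorems from Theorem~\ref{main}, which is proved in Section~\ref{mainproof}. We also need the following comparison of the slopes $s_i$, proved in Section~\ref{slopeproof}.

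\begin{lemma}\label{slopes}
If $|\xi_i|<|\xi_j|$, then $s_i<s_j$. Further, the following hold.
\begin{itemize}
\item[(a)] If $r\ge4$ is even, then $R_r>\frac{r+1}{r-1}$.
\item[(b)] If $r\in\{3,5,7\}$, then $\frac{r+2}{r}<R_r<\frac r{r-2}$. If $r\ge9$ is odd, then $R_r>\frac r{r-2}$.
\item[(c)] $\log R_r=(1+o(1))\pi^2/(4r)$ as $r\to\infty$ through odd values.
\item[(d)] $R_3=2$, and $R_r$ is irrational for odd $r\ge5$.
\end{itemize}
\end{lemma}

Call $i$ a \emph{middle index} if $|\xi_i|$ is as small as possible. Thus $i=(r+1)/2$ when $r$ is odd, and $i\in\{r/2,r/2+1\}$ when $r$ is even.

\begin{claim}\label{middle}
Suppose that $\ell\ge2$, and that $r\le2$ or \eqref{crit} holds. Then, for large $n$, a middle index attains the minimum in~\eqref{exact}.
\end{claim}

\begin{proof}
If $r\le2$, then every index is a middle index. Otherwise, let $i$ be a middle index and let $j$ be an index which is not. Since $q\ge1$,
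\[
s_j\big(q-\tfrac12+\tau_j\big)\ge R_rs_i\big(q-\tfrac12\big)>s_i\big(q+\tfrac12\big)\ge s_i\big(q-\tfrac12+\tau_i\big).
\]
The two sides of the strict inequality do not depend on $n$. So $D_j>D_i$ for large $n$, by~\eqref{asym}.
\end{proof}

\begin{claim}\label{centre}
Let $\ell\ge2$, $r=2h+1$ and $i=h+1$, and let $d$ be given by~\eqref{dvalue}. Then $d=2q-1+2\tau_i$ and, for large $n$,
\[
D_i=\sum_{j=0}^{h}(-1)^j\binom{d}{2j+1}\binom{(N-d)/2}{h-j}.
\]
Moreover, $\tau_i=1$ for all $n$ in some residue class of multiples of $k$ modulo $4k$.
\end{claim}

\begin{proof}
We have $\rho_i=N/2$. Suppose first that $\ell$ is odd. Then $k=2(q+i)$ and $c_i=n/2-2q$. If $n/k$ is even, then $c_i$ is even, so $\tau_i=1$. If $n/k$ is odd, then $c_i\equiv q+i\pmod2$, so $\tau_i=0$ for odd $q$ and $\tau_i=1$ for even $q$.

Now suppose that $\ell$ is even. Then $k$ is odd and $c_i=(n+1)/2-2q$. If $n$ is even, then $\tau_i=1/2$. If $n$ is odd, then $\tau_i=0$ for $n\equiv r+2\pmod4$ and $\tau_i=1$ for $n\equiv r\pmod 4$. In every case $2q-1+2\tau_i$ agrees with~\eqref{dvalue}. The last assertion also follows.

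Since $K_i(N-x)=-K_i(x)$ and $K_i$ is decreasing near $N/2$, for $|b-c_i|<2$ we have
\[
M_i(b)=\max\{K_i(b),K_i(2c_i-b)\}=K_i(c_i-|b-c_i|).
\]
Hence $D_i=K_i(c_i-\tau_i)=(-1)^hK((N-d)/2)$. Now $K((N-d)/2)$ is the coefficient of $z^r$ in $(1-z^2)^{(N-d)/2}(1+z)^d$, and expanding this product gives the formula.
\end{proof}

\begin{claim}\label{range}
If $\ell\ge r\ge3$, then \eqref{crit} fails exactly when $\ell=r\in\{3,5,7\}$.
\end{claim}

\begin{proof}
If $r$ is even, then the right-hand side of~\eqref{crit} is at most $\frac{r+1}{r-1}$. If $r$ is odd, then it equals $\frac r{r-2}$ when $\ell=r$, and is at most $\frac{r+2}r$ when $\ell>r$. Now apply parts (a) and (b) of Lemma~\ref{slopes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{closed}]
Here $\ell\ge\max\{r,2\}$, and $m_\ell(k,n)=\delta(n,k,\ell)+1$ by Theorem~\ref{known}. By Claims~\ref{middle} and~\ref{range}, a middle index attains the minimum in~\eqref{exact}. Part (i) follows from Proposition~\ref{sym}, and part (ii) from Claim~\ref{centre}.
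\end{proof}

\begin{proof}[Proof of Theorem~\ref{quasi}]
If $r=1$, or $r\ge3$ is odd and \eqref{crit} holds, then $\delta(n,k,\ell)$ is eventually quasi-polynomial by Claims~\ref{middle} and~\ref{centre}.

Otherwise either $r$ is even, or $r\ge 3$ is odd and $R_r<\frac{2q+1}{2q-1}$; equality is excluded by Lemma~\ref{slopes}(d). Suppose for a contradiction that $\delta(n,k,\ell)$ is eventually quasi-polynomial. We may take the modulus to be a multiple of $4k$. Restrict $n$ to one residue class. If $r$ is odd, use Claim~\ref{centre} to choose this class so that $\tau_{(r+1)/2}=1$. By Theorem~\ref{main}, the bounded sequence
\[
\Phi(n):=\min_i s_i\big(q-\tfrac12+\tau_i\big)
\]
differs by $o(1)$ from a polynomial in $N$ divided by $N^{(r-1)/2}$. It therefore converges.

Let $\xi_j$ be the smallest positive zero of $\He_r$, and put $\Phi_0:=s_j(q-1/2)$. The terms of the minimum with indices $j$ and $r+1-j$ both equal $\Phi_0+s_j\tau_j$, by Proposition~\ref{sym}. There is a constant $\theta>0$ such that every other term is at least $\Phi_0+\theta$. Indeed, if $|\xi_i|>\xi_j$ then $s_i>s_j$. If $\xi_i=0$, then the term is $s_i(q+1/2)$, which exceeds $R_rs_i(q-1/2)=\Phi_0$.

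On our residue class, the set of $j$-admissible integers and the value of $N/2$ modulo $2$ are both fixed. The sequence $\xi_j\sqrt N/2$ tends to infinity with increments tending to $0$. By Lemma~\ref{kraw}(a), every residue modulo $2$ is therefore a limit point of $c_j$. In particular, $\tau_j\to0$ along one subsequence and $\tau_j\to1/2$ along another. Along the first, $\Phi(n)\to\Phi_0$. Along the second, $\liminf\Phi(n)\ge\Phi_0+\min\{\theta,s_j/2\}$. This is a contradiction.

Part (i) is contained in Claim~\ref{range}. For (ii) we may thus assume that $\ell\le k/2$, so that $r\to\infty$ with $k$. For $\ell\geq 2$ we have $\log\frac{2q+1}{2q-1}\ge 1/q\ge2/\ell$, and for $\ell\ge 3$ we have $\log\frac{2q+1}{2q-1}\le 2/(\ell-2)$. The equation $\pi^2/(4(k-\ell))=2/\ell$ has the solution $\ell=\gamma k$. So (ii) follows from Lemma~\ref{slopes}(c).
\end{proof}

\section{Outline of the proof of Theorem~\ref{main}}\label{outline}

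By Proposition~\ref{degree}, the deficit of a parity barrier is the largest value of $\pm(-1)^xK(x)$ on a window of consecutive integers. The argument has two steps.

\medskip\noindent
{\bf Step 1:} Because the signs alternate, the deficit is large unless $K$ is small on the window. This forces the window of an optimal barrier to lie within bounded distance of a zero $\rho_i$.

\noindent
{\bf Step 2:} Near $\rho_i$ the polynomial $K$ is monotone, so only two points of the window matter: the first of one parity and the last of the other. Their difference is at least $2q-1$. Condition~\eqref{barrier} restricts their position, and this restriction is what admissibility records.

\section{Proof of Theorem~\ref{main}}\label{mainproof}

By Lemma~\ref{kraw}(b), for integers $b$ within any fixed distance of $\rho_i$,
\begin{align}
M_i(b)&=\big(s_i\max\{\rho_i-b,\ b+2q-1-\rho_i\}+o(1)\big)\lambda\notag\\
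&=\Big(s_i\big(q-\tfrac12+|b-c_i|\big)+o(1)\Big)\lambda.\label{linear}
\end{align}
This proves~\eqref{asym}. If $|b-c_i|\ge2$, then $|b-c_i|\ge\tau_i+1$. So \eqref{linear} also shows that, for each fixed $C$ and all large $n$,
\begin{equation}\label{local}
M_i(b)\ge D_i\quad\text{for every $i$-admissible $b$ with $|b-\rho_i|\le C$.}
\end{equation}
In view of Lemma~\ref{kraw}(a), the rest of the theorem follows from the next two claims.

\begin{claim}\label{upper}
For each $i$ there is a parity barrier with $|A|=\rho_i+O(1)$ and deficit at most $D_i$.
\end{claim}

\begin{claim}\label{lower}
Every parity barrier has deficit at least $\min_iD_i$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{upper}]
Let $b$ attain the minimum in the definition of $D_i$. If $\ell$ is odd, put $a:=b+2q$. If $\ell$ is even, let $a$ be the odd element of $\{b+2q-1,b+2q\}$. Choose $\eps\equiv a+b+i\pmod 2$ and a set $A$ of size $a$.

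If $n/k$ is even, then $a$ is odd. If $n/k$ is odd, then $b+i$ is odd, so $a\not\equiv\eps\pmod 2$. In both cases~\eqref{barrier} holds, so $H_\eps(A)$ is a parity barrier.

In the notation of Proposition~\ref{degree}, we have $W\subseteq[b-1,b+2q]$ and $v(x)=(-1)^{x-b}K_i(x)$. By Lemma~\ref{kraw}(b), $K_i$ is decreasing on $[b-1,b+2q]$. Let $x\in W$. If $x-b$ is even, then $x\ge b$, so $v(x)=K_i(x)\le K_i(b)$. If $x-b$ is odd, then $x\le b+2q-1$, so $v(x)=-K_i(x)\le-K_i(b+2q-1)$. Hence the deficit is at most $M_i(b)=D_i$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{lower}]
Let $H_\eps(A)$ be a parity barrier whose deficit $D$ is as small as possible. Let $a$, $W$ and $v$ be as in Proposition~\ref{degree}. By Claim~\ref{upper} and~\eqref{asym}, we have $D\le C_0\lambda$ for some constant $C_0>0$.

Choose $x$ with $x,x+1\in W$. If $K$ has no zero in $[x,x+1]$, then $v(x)$ and $v(x+1)$ have opposite signs, and so
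\[
\min\{|K(x)|,|K(x+1)|\}\le D\le C_0\lambda .
\]
By Lemma~\ref{kraw}(c), $x$ then lies within distance $C_0/c+1$ of some zero $\rho_i$. The same is trivially true if $K$ has a zero in $[x,x+1]$. Therefore $a=\rho_i+O(1)$. It follows that $W=\{a-\ell,\dots,a\}$ and that $K_i$ is decreasing on $[a-\ell-1,a+1]$.

Put $\beta:=\eps+a+i$, so that $v(x)=(-1)^{x-\beta}K_i(x)$. Let $x_0$ be the smallest element of $W$ with the same parity as $\beta$, and let $x_1$ be the largest element of $W$ with the other parity. Then
\[
D=\max\{K_i(x_0),-K_i(x_1)\}.
\]
We have $x_0\le a-\ell+1$ and $x_1\ge a-1$. So $x_1-x_0$ is an odd number which is at least $\ell-2$, and hence $x_1-x_0\ge2q-1$. By monotonicity, $D\ge M_i(b)$ for every integer $b$ with
\begin{equation}\label{brange}
x_0\le b\le x_1-2q+1.
\end{equation}

We check that some such $b$ is $i$-admissible. If $n/k$ is odd, then $\eps+a$ is odd by~\eqref{barrier}. Thus $\beta\equiv i-1\pmod 2$, and we take $b=x_0$. If $n/k$ and $\ell$ are both even, we again take $b=x_0$. If $n/k$ is even and $\ell$ is odd, then $a$ is odd by~\eqref{barrier}, and we take $b=a-\ell+1$. This number is odd, and it satisfies~\eqref{brange} because $x_0\le a-\ell+1$ and $b+2q-1=a-1\le x_1$.

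In every case $D\ge M_i(b)\ge D_i$, by~\eqref{local}.
\end{proof}

\section{Proof of Lemma~\ref{slopes}}\label{slopeproof}

We use the classical methods of Sonine and Sturm~\cite{sz}. By~\eqref{ode}, the function $r\He_r^2+(\He_r')^2$ has derivative $2y(\He_r')^2$. It is therefore strictly increasing on $[0,\infty)$. Its value at $|\xi_i|$ is $s_i^2$, which proves the first assertion.

\subsection{General estimates}
Let $r\ge3$, and let $\xi<\xi'$ be the zeros that define $R_r$. Put $\nu:=r+1/2$, $Q(y):=\nu-y^2/4$ and $\psi(y):=e^{-y^2/4}\He_r(y)$. Then $\psi''+Q\psi=0$, and $Q$ is positive and decreasing on $[0,\xi']$. On this interval
\[
\big((\psi')^2+Q\psi^2\big)'=Q'\psi^2\le0,\qquad
\big(\psi^2+(\psi')^2/Q\big)'=-Q'(\psi')^2/Q^2\ge0 .
\]
Hence $Q(\xi')/Q(\xi)\le\psi'(\xi')^2/\psi'(\xi)^2\le1$. With $g(z):=z/4+\frac12\log(4\nu-z)$, this reads
\begin{equation}\label{sonine}
g(\xi'^2)-g(\xi^2)\le\log R_r\le(\xi'^2-\xi^2)/4 .
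\end{equation}
The function $g$ is increasing on $[0,4r]$, and this interval contains $\xi'^2$. By Sturm's comparison theorem, consecutive zeros of $\He_r$ are at least $\pi/\sqrt\nu$ apart, and $\xi'-\xi\le\pi/\sqrt{Q(\xi')}$.

Suppose that $r\ge4$ is even. Both $2\xi$ and $\xi'-\xi$ are at least $\pi/\sqrt\nu$, so $\xi'^2\ge\xi^2+2\pi^2/\nu$. Interlacing with $\He_2$ gives $\xi<1$. For $\xi^2\le z\le\xi^2+2\pi^2/\nu$ we therefore have $z\le5.4$, so $4\nu-z\ge12.6$ and $g'(z)\ge0.21$. By~\eqref{sonine},
\[
\log R_r\ge0.21\cdot\frac{2\pi^2}\nu>\frac4\nu>\frac2{r-1}>\log\frac{r+1}{r-1}.
\]
This proves (a).

From now on let $r$ be odd, so that $\xi=0$. Interlacing with $\He_3$ gives $\xi'^2\le3$. Thus
\begin{equation}\label{zero}
\frac{\pi^2}{\nu}\le\xi'^2\le\frac{\pi^2}{\nu-3/4},
\end{equation}
and \eqref{sonine} yields
\[
\frac{\pi^2}{4\nu}+\frac12\log\Big(1-\frac{\pi^2}{4\nu^2}\Big)\le\log R_r\le\frac{\pi^2}{4\nu-3}.
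\]
This proves (c). If $r\ge11$, then $\pi^2/(4\nu^2)<0.019$, and the lower bound gives
\[
\log R_r\ge\frac{2.46}{\nu}-\frac{1.26}{\nu^2}\ge\frac{2.35}\nu>\frac{2.01}{r-1}>2\operatorname{artanh}\frac1{r-1}=\log\frac r{r-2}.
\]
This proves (b) for $r\ge11$.

\subsection{Small degrees and irrationality}
Write $\He_r(y)=y\,p(y^2)$, where $p$ is monic with integer coefficients, and let $z_0:=\xi'^2$ be the smallest root of $p$. Then
\[
R_r=|2z_0\,p'(z_0)|\,/\,|p(0)|.
\]

For $r=3$ we have $p(z)=z-3$, so $R_3=2\in(5/3,3)$.

For $r=5$ we have $p(z)=z^2-10z+15$ and $z_0=5-\sqrt{10}$. So $R_5=\frac43(\sqrt{10}-2)\in(7/5,5/3)$.

For $r=7$ we have $p(z)=z^3-21z^2+105z-105$. Both $p(z)$ and $2zp'(z)=6z^3-84z^2+210z$ are increasing on $[0,4/3]$, and $p(1.3)<0<p(4/3)$. Hence $1.3<z_0<4/3$ and $144<2z_0p'(z_0)<145$. Since $135<144$ and $145<147$, dividing by $105$ gives $9/7<R_7<7/5$.

For $r=9$ we have $p(z)=z^4-36z^3+378z^2-1260z+945$. This is decreasing on $[0,1.1]$, and $p(1)>0>p(1.1)$. So $1<z_0<1.1$. The polynomial
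\[
-2zp'(z)=2520z-1512z^2+216z^3-8z^4
\]
is concave on $[1,1.1]$ and is at least $1216$ at both endpoints. Therefore $R_9\ge1216/945>9/7$. This completes the proof of (b).

Finally, let $r\ge5$ be odd and suppose that $R_r$ is rational. Then $2z_0p'(z_0)$ is rational, so $2zp'(z)$ takes this same value at every algebraic conjugate $z$ of $z_0$. These conjugates are roots of $p$. By the first assertion of the lemma, $|2zp'(z)|$ takes distinct values at distinct roots of $p$. Hence $z_0$ is rational, and so it is an integer. But $1<z_0<2$ for $r\in\{5,7,9\}$, while $0<z_0<1$ for $r\ge11$ by~\eqref{zero}. This contradiction proves (d). \qed

\begin{thebibliography}{99}

\bibitem{afh} N.~Alon, P.~Frankl, H.~Huang, V.~R\"odl, A.~Ruci\'nski and B.~Sudakov, Large matchings in uniform hypergraphs and the conjectures of Erd\H{o}s and Samuels, \emph{J. Combin. Theory Ser. A} {\bf 119} (2012), 1200--1215.

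\bibitem{fu} W.~Fu, Y.~Han, G.~Wang, J.~Yan, P.~Zhang and Z.~Zhou, Sharp small-deviation inequalities for sums of independent nonnegative random variables, arXiv:2607.23980.

\bibitem{hps} H.~H\`an, Y.~Person and M.~Schacht, On perfect matchings in uniform hypergraphs with large minimum vertex degree, \emph{SIAM J. Discrete Math.} {\bf 23} (2009), 732--748.

\bibitem{ks} P.~Keevash and B.~Sudakov, On a hypergraph Tur\'an problem of Frankl, \emph{Combinatorica} {\bf 25} (2005), 673--706.

\bibitem{ms} A.~Milojevi\'c and B.~Sudakov, Perfect matchings in hypergraphs and Feige's inequality, arXiv:2610.10380.

\bibitem{nw} Z.~Nie and J.~Wei, On Feige's conjecture, arXiv:2607.24528.

\bibitem{pik} O.~Pikhurko, Perfect matchings and $K_4^3$-tilings in hypergraphs of large codegree, \emph{Graphs Combin.} {\bf 24} (2008), 391--404.

\bibitem{rrs} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, Perfect matchings in large uniform hypergraphs with large minimum collective degree, \emph{J. Combin. Theory Ser. A} {\bf 116} (2009), 613--636.

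\bibitem{sz} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.

\bibitem{tz1} A.~Treglown and Y.~Zhao, Exact minimum degree thresholds for perfect matchings in uniform hypergraphs, \emph{J. Combin. Theory Ser. A} {\bf 119} (2012), 1500--1522.

\bibitem{tz2} A.~Treglown and Y.~Zhao, Exact minimum degree thresholds for perfect matchings in uniform hypergraphs II, \emph{J. Combin. Theory Ser. A} {\bf 120} (2013), 1463--1482.

\bibitem{tz3} A.~Treglown and Y.~Zhao, A note on perfect matchings in uniform hypergraphs, \emph{Electron. J. Combin.} {\bf 23} (2016), P1.16.

\end{thebibliography}

\end{document}
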